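# A short proof of the Borichev–Nazarov–Sodin theorem on Bernstein quasianalytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Borichev–Nazarov–Sodin estimate for the sublevel sets of Bernstein quasianalytic functions. We replace each factor $|x-z_k|$ of an approximating polynomial by $|x-z_k|+r$. The logarithm of the resulting product is convex in $\log r$, and the theorem follows by comparing its values at three radii. The proof uses only the factorization of a polynomial and two elementary integrals.

## 1. Introduction

We write $|E|$ for Lebesgue measure, $\|g\|_E=\sup_E|g|$, and $\|g\|=\|g\|_{[-1,1]}$. For $f\in C[-1,1]$ put
$$
E_n(f)=\min_{\deg P\le n}\|f-P\|,\qquad E_n^*(f)=\max\bigl(E_n(f),e^{-n}\bigr),
$$
$$
m_f(t)=\bigl|\{x\in[-1,1]:|f(x)|\le t\}\bigr| .
$$
The function $f$ is *Bernstein quasianalytic* if $E_{n_j}(f)\le e^{-\beta n_j}$ for some $\beta>0$ and some sequence $n_j\to\infty$. By the classical uniqueness theorem, which goes back to Bernstein [2], such a function vanishes identically if it vanishes on a set of positive measure. Szmuszkowiczówna showed that positive capacity suffices; see [5, §1].

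Borichev, Nazarov and Sodin proved the following quantitative version, which is the main result of [4].

**Theorem A.** *Suppose that $E_{n_j}(f)\le e^{-\beta n_j}$ for some $\beta>0$, and that $n_{j+1}/n_j\to\infty$. Then*
$$
\lim_{j\to\infty}\frac{|\log m_f(E^*_{n_{j+1}}(f))|}{|\log m_f(E^*_{n_j}(f))|}=+\infty .
$$

It is implicit in this statement that $f\not\equiv0$ and that $f$ has a zero. If $f$ has no zero, the sublevel sets are eventually empty and the quotient is undefined.

### The known proof

The only earlier proof I know is the one in [4]. It has three stages.

1. A *spreading lemma* passes the smallness of a polynomial from a set $E$ to a surrounding interval of length $|E|^{1/(2-t)+\varepsilon}$. Its proof follows Nadirashvili [6]. It uses Taylor's formula with a carefully chosen degree, the Remez inequality, V. Markov's inequality for higher derivatives, and a passage to high powers of the polynomial.
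2. A stopping-time decomposition into $N$-adic intervals turns this into an inequality between the measures of two sublevel sets.
3. An iteration lowers the exponent from $1/(2-t)+\varepsilon$ to $t+\gamma$.

The resulting *comparison lemma* is applied to the polynomials of best approximation. It requires sets of small measure, and these are supplied by the uniqueness theorem.

### What is new

The proof below uses none of these three stages, and neither the Remez nor the Markov inequality. It has no covering argument, no iteration and no maximum principle. It does not assume the uniqueness theorem, which follows from the same lemma in a few lines. The whole proof is in Sections 2 and 3.

The argument also proves slightly more: the measure in the denominator of Theorem A can be replaced by the length of the longest interval in the sublevel set.

**Theorem 1.** *Let $f\in C[-1,1]$ have a zero, and let $f\not\equiv0$. Suppose that there are polynomials $P_j$, numbers $N_j>0$ and a constant $C>0$ such that*
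$$
\|f-P_j\|\le e^{-N_j},\qquad \deg P_j\le CN_j,\qquad N_{j+1}/N_j\to\infty .
$$
*Put $F_j=\{x\in[-1,1]:|f(x)|\le e^{-N_j}\}$, and let $\ell_j$ be the length of the longest interval contained in $F_j$. Then $0<\ell_j\le|F_j|\to0$, and for every $K\ge1$,*
$$
|F_{j+1}|\le \ell_j^{\,K}\qquad\text{for all sufficiently large } j. \tag{1}
$$

**Theorem 1 implies Theorem A.** Let $P_j$ be a polynomial of best approximation of degree at most $n_j$, and define $N_j$ by $e^{-N_j}=E^*_{n_j}(f)$. Then $\min(\beta,1)\,n_j\le N_j\le n_j$, so Theorem 1 applies. For every $K\ge 1$ and all large $j$ it gives $0<|F_{j+1}|\le|F_j|^K<1$. Hence the quotient in Theorem A is eventually at least $K$. ∎

The choice $e^{-N_j}=E_{n_j}(f)$ gives the variant noted in [4], in which $E_{n_j}$ replaces $E^*_{n_j}$ under the assumption $|\log E_{n_{j+1}}(f)|/|\log E_{n_j}(f)|\to\infty$. Section 4, which is not needed for Theorem A, recovers both lemmas of [4] in a stronger form.

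### Sources of the ideas

The ingredients are classical. Moving all zeros onto one ray, as in parts (a) and (c) of the lemma below, is the standard device in minimum modulus theorems of $\cos\pi\rho$ type [3, Chapter 3]. Part (d) is a simple averaged substitute for Cartan's lemma.

Convexity in $\log r$ plays the role of Hadamard's three circles theorem, a usual tool for propagating smallness from measurable sets (see [6] and [1, §3]). The authors of [4] point out the analogy with that theorem, and in their §6.2 they suggest an approach through logarithmic potentials.

## 2. A convex majorant

For a nonzero polynomial $P(z)=c\prod_{k=1}^n(z-z_k)$, a point $x\in\mathbb R$ and a radius $r>0$, put
$$
U_P(x,r)=\log|c|+\sum_{k=1}^n\log\bigl(|x-z_k|+r\bigr).
$$

**Lemma 2.**

**(a)** *If $|z-x|\le r$, then $\log|P(z)|\le U_P(x,r)$.*

**(b)** *$U_P(x,r)$ is a nondecreasing convex function of $\log r$.*

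**(c)** *If $x$ is an endpoint of a compact interval $I$ and $0<r<|I|$, then*
$$
U_P(x,r)\le\log\|P\|_I+\frac{5n}{\log(|I|/r)} .
$$

**(d)** *If $E\subset[-1,1]$ has positive measure and $r>0$, then there is a point $x\in E$ with*
$$
U_P(x,r)\le\log\|P\|_E+3n\sqrt{r/|E|}.
$$

*Proof.* Part (a) is the triangle inequality. Part (b) holds because $s\mapsto\log(d+e^s)$ is increasing and convex for every $d\ge0$.

(c) Put $d_k=|x-z_k|$. For $r\le\rho\le|I|$, let $y$ be the point of $I$ at distance $\rho$ from $x$. Since $|y-z_k|\ge|\rho-d_k|$ and $|P(y)|\le\|P\|_I$,
$$
U_P(x,r)\le U_P(x,\rho)\le\log\|P\|_I+\sum_{k=1}^n\log\frac{\rho+d_k}{|\rho-d_k|}.
$$
Average this over $[r,|I|]$ with respect to $d\rho/\rho$, whose total mass is $\log(|I|/r)$. Terms with $d_k=0$ vanish. Every other term is nonnegative and satisfies
$$
\int_0^\infty\log\frac{\rho+d_k}{|\rho-d_k|}\,\frac{d\rho}{\rho}
=2\int_0^1\log\frac{1+v}{1-v}\,\frac{dv}{v}
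=4\sum_{i=0}^\infty\frac1{(2i+1)^2}=\frac{\pi^2}{2}<5 .
$$

(d) Since $\log(1+v)\le\sqrt v$ for $v\ge0$, every $x\in E$ with $P(x)\ne0$ satisfies
$$
U_P(x,r)=\log|P(x)|+\sum_{k=1}^n\log\Bigl(1+\frac r{|x-z_k|}\Bigr)
\le\log\|P\|_E+\sum_{k=1}^n\sqrt{\frac r{|x-z_k|}} .
$$
We have $|x-z_k|\ge|x-\operatorname{Re}z_k|$. Among sets of measure $|E|$, the integral of $|x-\operatorname{Re}z_k|^{-1/2}$ is largest on the interval centred at $\operatorname{Re}z_k$. Therefore
$$
\int_E\frac{dx}{\sqrt{|x-z_k|}}\le2\int_0^{|E|/2}\frac{dv}{\sqrt v}=\sqrt{8|E|}<3\sqrt{|E|}.
$$
So the mean of $U_P(\cdot,r)$ over $E$ is at most the stated bound. Choose a point of $E$ at which the value does not exceed the mean. ∎

## 3. Proof of Theorem 1

Since $f$ is continuous and has a zero, $0<\ell_j\le|F_j|$. Since $N_j\to\infty$, we have $P_j\to f$ uniformly. In particular $P_j\not\equiv0$ for large $j$, and we consider only such $j$.

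### Step 1: $|F_j|\to0$

The measures $|F_j|$ tend to $|Z|$, where $Z$ is the zero set of $f$. So this step is the classical uniqueness theorem, which we prove for completeness.

Suppose that $|Z|>0$, and fix $r>0$ with $3C\sqrt{r/|Z|}\le\frac12$. On $Z$ we have $|P_j|\le e^{-N_j}$. By (d) and (a), there are points $x_j\in Z$ such that $|P_j|\le e^{-N_j/2}$ on $[x_j-r,x_j+r]$. Hence $f$ vanishes near any limit point of the sequence $(x_j)$, and so $Z$ contains an interval of positive length.

Let $I$ be a maximal such interval. It is closed, and since $f\not\equiv0$ it has an endpoint $x\in(-1,1)$. Fix $r'\in(0,|I|)$ with $5C/\log(|I|/r')\le\frac12$. By (c) and (a), $|P_j|\le e^{-N_j/2}$ on $[x-r',x+r']$. Thus $f$ vanishes near $x$, contradicting the maximality of $I$.

### Step 2: proof of (1)

Fix $K\ge1$, and suppose that $|F_{j+1}|>\ell_j^K$ for infinitely many $j$. Let $j\to\infty$ through these values, and write
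$$
h=\ell_j,\qquad P=P_{j+1},\qquad N=N_{j+1}.
$$
By Step 1, $h\to0$, so we may assume $h<1$. Let $x$ be the point given by (d) for $E=F_{j+1}$ and $r=h^{K+1}$. Let $I\subset[-1,1]$ be a closed interval of length $1$ with endpoint $x$. By (b), the function
$$
u(s)=\frac1N\,U_P(x,h^s)
$$
is convex. We estimate it at three points.

*At $s=K+1$.* We have $|P|\le2e^{-N}$ on $F_{j+1}$, and $h^{K+1}/|F_{j+1}|<h$. By the choice of $x$,
$$
u(K+1)\le-1+\frac{\log2}N+3C\sqrt h=-1+o(1).
$$

*At $s=\frac12$.* We have $\|P\|_I\le\|f\|+1$. By (c),
$$
u(\tfrac12)\le\frac{\log(\|f\|+1)}N+\frac{10\,C}{\log(1/h)}=o(1).
$$

*At $s=1$.* Some $y\in I$ with $|y-x|\le h$ satisfies $|f(y)|\ge e^{-N_j}$. Otherwise, by continuity, $F_j$ would contain an interval longer than $h$. For large $j$ it follows that $|P(y)|\ge e^{-N_j}-e^{-N}\ge\frac12e^{-N_j}$. By (a),
$$
u(1)\ge-\frac{N_j+\log2}{N_{j+1}}=-o(1).
$$

Convexity gives
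$$
(2K+1)\,u(1)\le u(K+1)+2K\,u(\tfrac12).
$$
Inserting the three estimates and letting $j\to\infty$, we obtain $0\le-1$. This contradiction proves Theorem 1, and with it Theorem A. ∎

## 4. A by-product: the spreading and comparison lemmas

The same convexity argument gives one statement that contains both lemmas of [4].

**Proposition 3.** *For $\delta_0>0$ and $0<\gamma<1$ there is $\kappa\in(0,1)$ with the following property. Let $n\ge1$, $\delta\ge\delta_0$, and let $P$ be a polynomial of degree at most $n$ with $\|P\|\le1$. Suppose that $\|P\|_E\le e^{-\delta n}$ for a set $E\subset[-1,1]$ with $0<|E|\le\kappa$. Then there is a point $x\in E$ such that, for every $t\in(0,1-\gamma)$,*
$$
|P(z)|\le e^{-t\delta n}\qquad\text{whenever } z\in\mathbb C,\ \ |z-x|\le|E|^{t+\gamma}.
$$

*Proof.* We may assume $P\not\equiv0$. Put $m=|E|$ and $\eta=\gamma/2$. Choose $x$ by (d) with $r=m^{1+\eta}$, and let $u(s)=U_P(x,m^s)/(\delta n)$. Part (c), applied with an interval $I\subset[-1,1]$ of length $1$, and the choice of $x$ give
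$$
u(\eta)\le\frac5{\delta_0\,\eta\log(1/m)}\le\eta,\qquad
u(1+\eta)\le-1+\frac{3m^{\eta/2}}{\delta_0}\le\eta-1,
$$
provided that $\kappa=\kappa(\delta_0,\gamma)$ is small enough. By convexity, $u(\eta+\theta)\le\eta-\theta$ for $0\le\theta\le1$. Taking $\theta=t+\eta$ gives $u(t+\gamma)\le-t$. Now apply (a). ∎

The comparison lemma of [4] asserts that $\{y\in[-1,1]:|P(y)|\le e^{-t\delta n}\}$ has measure at least $|E|^{t+\gamma}$. Proposition 3 shows that this set contains a single interval of that length.

It also shows that $\|P\|_I\le e^{-t\delta n}$ for every interval $I\supset E$ with $|I|\le|E|^{t+\gamma}$. This is the spreading lemma, with the exponent $1/(2-t)+\gamma$ improved to $t+\gamma$. In [4] the improved exponent is stated only when $E$ is itself an interval.
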